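# Capping Leverage Scores: Deterministic Streaming Centerpoints in High Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Every set of $n$ points in $\mathbb R^d$ has a point of Tukey depth at least $n/(d+1)$. Known one-pass algorithms for finding deep points either sample at random or take time exponential in $d$. We give one-pass algorithms that are (1) deterministic, (2) polynomial in $d$ in both space and time, and (3) correct for every arrival order.

For points in a ball of radius $R$, the first algorithm stores $O(d^2)$ numbers. It returns a point $c$ such that every halfspace containing the ball of radius $\delta$ about $c$ holds $\Omega(n/(d\log(3R/\delta)))$ input points. This is within a logarithmic factor of the best possible depth. For $L$-bit integer points, with no general position assumption, the second algorithm returns a point of exact depth $\Omega(n/(d^2(L+\log d)))$. We apply the same summary to round the depth regions of the stream by an ellipsoid.

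## 1 Introduction

The Tukey depth of a point $c$ with respect to a data set is the least number of data points in a closed halfspace containing $c$. A point of depth $k$ stays in the convex hull of the data after any $k-1$ data points are deleted. Deep points therefore play the role of the median in robust statistics, geometric divide-and-conquer and fault-tolerant aggregation. The centerpoint theorem [12] guarantees depth $n/(d+1)$, and equal clusters at the vertices of a simplex show that this is optimal.

When the input fits in memory, the problem can now be solved in time polynomial in $d$. There is a deterministic algorithm for depth $n/(2(d+1))$ [7] and a Las Vegas algorithm for depth $n/(d+1)$ [8]. In a stream one can run either of them on a random sample. The answer is then correct only with some probability, and the data needed to check it is gone.

Much less is known about deterministic streaming algorithms. The standard method [1] maintains a subset that approximates the number of points in every halfspace. Known deterministic constructions of such subsets take time exponential in $d$. One could instead replace each block of $B$ points by a centerpoint and recurse. This loses a factor $d+1$ at each of $\log n/\log B$ levels, so it gives a vanishing fraction of the optimal depth in small space. This leaves the following question.

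> Can a deterministic one-pass algorithm, using space and time polynomial in the dimension, find a point whose depth is an inverse polynomial fraction of $n$?

We show that it can, where the polynomial depends on the dimension and the precision of the input.

Our method does not approximate halfspace counts. A weighted mean is deep as soon as no weighted point has a large *leverage score*, and such weights can be chosen as the points arrive. Each point is scaled down until its leverage against the earlier points is small. Later points can only reduce that leverage, and a determinant bound shows that most points are never scaled down.

The remaining difficulty is that the first points to enter a new direction have nothing to be compared against. We start from a small multiple of the identity and then show how to remove its effect.

**Summary of Results.** All algorithms are deterministic and make one pass.

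**Section 3** gives a procedure that assigns irrevocable weights to a stream of vectors. All regularized leverage scores end up small, and few weights differ from $1$.

**Section 4** uses these weights to find a point of depth $\Omega(n/(d\log(3R/\delta)))$, up to a displacement $\delta$. The algorithm stores $O(d^2)$ numbers.

**Section 5** removes the displacement for integer inputs, including inputs concentrated on or near proper subspaces. The depth is $\Omega(n/(d^2(L+\log d)))$. The main step finds a gap in the spectrum of the summary.

**Section 6** extracts an ellipsoid that contains one depth region and, after shrinking, lies inside another.

Proofs are in the Supplementary Material. Our bounds fall short of the offline guarantee $\Omega(n/d)$, and we do not know whether their dependence on the precision can be removed.

**Comparison to Related Work.**

*Offline algorithms:* Clarkson et al. [3] obtain depth $\Omega(n/d^2)$ in randomized polynomial time. Miller and Sheehy [10] obtain the same order deterministically in time $n^{O(\log d)}$. Mulzer and Werner [11] obtain $\Omega(n/d^3)$ in time $d^{O(\log d)}n$. Cherapanamjeri [2] uses radial isotropic position to reach $\Omega(n/d)$ up to a displacement, by a randomized algorithm.

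Our depth certificate is that of Dutta and Dutta [7]: lift the points, weight them so that their second moments are spread out, and take the weighted mean. They compute the weights iteratively from the whole input. Our contribution is that sufficient weights can be fixed in one pass.

*Streaming algorithms:* Bagchi et al. [1] approximate the deepest point deterministically, with any prescribed additive error in relative depth. Their guarantee is stronger than ours, but their running time is polynomial only for fixed $d$.

*Leverage scores:* Dunagan and Vempala [6] remove points of high leverage, and Cohen et al. [4] reweight them, both offline. The determinant argument for online leverage scores is standard; see Cohen, Musco and Pachocki [5]. A closely related online reweighting rule is used by He et al. [9] for bandits with corrupted rewards. Woodruff and Yasuda [13] use the integrality of Gram determinants to avoid condition numbers in a stream, as we do in Section 5.

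## 2 Preliminaries and Notation

The input is a sequence $p_1,\dots,p_n\in\mathbb R^d$ with $d\ge1$, counted with multiplicity. We write $D=d+1$ and call $\bar p=(p,1)\in\mathbb R^D$ the *lift* of $p$. Norms are Euclidean. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $\mu_j(A)$ is the $j$th largest eigenvalue of $A$.

**Definition 2.1 (Depth).** For $\delta\ge0$, the *$\delta$-depth* of $c$ is the least number of input points in a closed halfspace that contains the ball of radius $\delta$ about $c$. The *depth* of $c$ is its $0$-depth.

If $c$ has $\delta$-depth at least $k$, then it stays within distance $\delta$ of the convex hull after fewer than $k$ points are deleted.

All our depth bounds come from the following variant of [7, Lemma 9].

**Fact 1.** *Let $b>0$ and $t\ge0$. Suppose that $y_1,\dots,y_n\in[-b,b]$ satisfy $\sum_i y_i^2\ge mb^2$ and $\sum_i y_i\ge-tb$. Then at least $(m-t)/2$ of them are positive.*

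Indeed, if $r$ of them are positive, then
$$mb\le\sum_i|y_i|=2\sum_{y_i>0}y_i-\sum_i y_i\le 2rb+tb .$$

### 2.1 Computation Model

**The Streaming Model:** The points arrive one at a time in arbitrary order, and each is read once. We measure the *summary size*, the *update time* per point, and the *query time* needed to produce the answer. Sections 3 and 4 count stored numbers and arithmetic operations. Sections 5 and 6 count bits and bit operations.

**Remark 2.2.** We assume that $n$ is known. Otherwise, run the algorithm afresh on consecutive blocks of lengths $1,2,4,\dots$ and report the answer for the last completed block. That block contains more than a quarter of the points seen so far. Hence Theorems 4.1(1) and 5.3 hold at every time, with depth smaller by a factor of at most $4$.

## 3 Capping Leverage Scores in a Stream

The leverage of a vector $x$ against a positive definite matrix $N$ is $x^TN^{-1}x$. It is at most $1/k$ exactly when $k\,xx^T\preceq N$. Algorithm 1 enforces this bound for each vector at the time it arrives.

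**Algorithm 1:** $\mathrm{Cap}(k,\lambda)$

*Input:* vectors $v_1,\dots,v_n\in\mathbb R^D$ and parameters $k\ge1$, $\lambda>0$.

1. Set $N_0=\lambda I$.
2. When $v_i$ arrives:
   - let $w_i$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ with $w_i^2\,v_i^TN_{i-1}^{-1}v_i\le1/k$;
   - set $x_i=w_iv_i$ and $N_i=N_{i-1}+x_ix_i^T$.

*Output:* $N=N_n$.

We call an index $i$ *capped* if $w_i<1$. A capped vector uses at least a quarter of the allowed leverage, so it increases the determinant by a definite factor. Since all weights are at most $1$, the determinant is bounded, and this cannot happen often.

**Theorem 3.1.** *Suppose $\|v_i\|^2\le U$ for all $i$. Algorithm 1 has the following properties.*

1. *For every $i$ we have $k\,x_ix_i^T\preceq N$.*
2. *At most $5kD\ln\big(1+\frac{nU}{D\lambda}\big)$ indices are capped.*
3. *Every capped index has $w_i^2>\lambda/(4kU)$.*

*The algorithm stores $O(D^2)$ numbers and processes $v_i$ in $O(D^2+\log(1/w_i))$ operations.*

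## 4 Approximate Centerpoints

**Approximate Centerpoint Problem:** Given points of norm at most $R$ and a tolerance $0<\delta\le R$, find a point of large $\delta$-depth.

We rescale so that $R=1$, run Algorithm 1 on the lifted points, and return the weighted mean
$$c=\frac{\sum_i w_ip_i}{\sum_i w_i}.$$

Theorem 3.1 bounds leverage against $N$, which includes the artificial term $\lambda I$. Fact 1 needs a bound against the data alone. For a halfspace that contains $c$ with margin $\delta$, the margin forces the data to dominate $\lambda I$ in the relevant direction. This is enough.

**Theorem 4.1.** *Let $\Lambda=\lceil\log_2(3R/\delta)\rceil$. There is a deterministic one-pass algorithm with summary size $O(d^2)$, update time $O(d^2+\Lambda)$ and query time $O(d)$ whose output $c$ satisfies the following.*

1. *The $\delta$-depth of $c$ is at least*
$$\frac{n}{80(d+1)\Lambda}.$$
2. *If no open slab of width $2\delta$ contains more than $n/4$ input points, then the depth of $c$ satisfies the same bound.*

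When $\delta\le R/(10d)$, equal clusters at the vertices of a regular simplex of circumradius $R$ admit no point of $\delta$-depth above $n/(d+1)$. To see this, note that every point is at distance at least $R/d$ from some facet, on the inner side. The bound is therefore optimal in this range up to the factor $O(\Lambda)$.

## 5 Exact Depth for Integer Inputs

**Exact Depth Problem:** Given points with integer coordinates in $[-2^L,2^L]$, where $L\ge1$, find a point of large depth.

It is not enough to make $\delta$ very small. Suppose all points but one lie on a hyperplane. The exceptional point receives a positive weight and pulls the mean off the hyperplane, so the mean has depth $1$. Some points must receive weight zero, and we learn which ones only at the end of the stream.

We therefore keep separate sums for each value of the weight, and discard the light points at query time. For a threshold $\tau\in\{1,\frac12,\frac14,\dots\}$, put
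$$I_\tau=\{i:w_i\ge\tau\},\qquad M_\tau=\sum_{i\in I_\tau}x_ix_i^T .$$

**Definition 5.1.** A threshold $\tau$ is *separating* if $I_\tau$ is nonempty and every nonzero eigenvalue of $M_\tau$ is at least $\operatorname{tr}(N-M_\tau)$.

At a separating threshold, the retained points dominate everything else on their own span. The leverage bound then survives the removal of both the light points and $\lambda I$.

The algorithm has a parameter $\varepsilon\in\{\frac12,\frac13,\dots\}$, which is needed in Section 6. Set
$$\ell=L+\lceil\log_2(D/\varepsilon)\rceil,\qquad K=\frac{40D^2\ell}{\varepsilon},\qquad U=D4^L,\qquad \beta=4DKU,$$
and take $k=n/K$ and $\lambda=n\beta^{-D}$.

**Algorithm 2:** Exact depth

1. If $n<K$, return $p_1$.
2. Run $\mathrm{Cap}(k,\lambda)$ on the vectors $v_i=\bar p_i$. For each weight $w$ that occurs, maintain the integer matrix $\sum_{i:\,w_i=w}v_iv_i^T$.
3. At the end of the stream, find a separating threshold $\tau$.
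4. Return $c=\sum_{i\in I_\tau}w_ip_i\big/\sum_{i\in I_\tau}w_i$.

The next lemma shows that Step 3 succeeds. Its proof compares the eigenvalues of $N$ with the weights of a greedily chosen basis. Integrality bounds the product of these eigenvalues from below, so they cannot all be comparable to the contribution of lighter points.

**Lemma 5.2.** *If $n\ge K$, then at most $\varepsilon n$ indices are capped and a separating threshold exists.*

**Theorem 5.3.** *Algorithm 2 returns a rational point of depth at least $n/(4K)$. With $\varepsilon=1/2$, this depth is*
$$\Omega\!\left(\frac{n}{d^2(L+\log d)}\right).$$
*The summary has $O(d^3\ell(\ell+\log n))$ bits. The working space, update time and query time are polynomial in $d$, $\ell$ and $\log n$.*

## 6 Application: Rounding Depth Regions

The points of depth at least $h$ form a convex region, which describes the shape of the data while ignoring outliers. The summary of Algorithm 2 also approximates these regions. For the separating threshold $\tau$ that it finds, define
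$$E=\{q\in\mathbb R^d:\ k\,\bar q\bar q^{\,T}\preceq2M_\tau\}.$$
This is a hyperplane section of an ellipsoid in the range of $M_\tau$. Hence it is an ellipsoid, possibly of dimension less than $d$.

**Theorem 6.1.** *Let $n\ge K$ and $\gamma=1/(8K)$, and let $c$ be the output of Algorithm 2.*

1. *The ellipsoid $E$ contains all but at most $\varepsilon n$ input points. Hence it contains every point of depth greater than $\varepsilon n$.*
2. *Every point of $c+\gamma(E-c)$ has depth at least $\gamma n$.*

The summary size depends only polylogarithmically on $n$ and $1/\varepsilon$, although the number of tolerated outliers is linear in $n$.

# Supplementary Material

## A Proofs for Section 3

**Proof of Theorem 3.1.** By the Cauchy–Schwarz inequality and the choice of $w_i$, every $z\in\mathbb R^D$ satisfies
$$\langle z,x_i\rangle^2\le(x_i^TN_{i-1}^{-1}x_i)(z^TN_{i-1}z)\le\frac1k\,z^TN_{i-1}z\le\frac1k\,z^TNz .$$
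This proves (1).

If $i$ is capped, then the weight $2w_i$ was rejected, so
$$x_i^TN_{i-1}^{-1}x_i>\frac1{4k}. \tag{1}$$
Since $N_{i-1}\succeq\lambda I$, the left side is at most $w_i^2U/\lambda$. This proves (3).

The matrix determinant lemma gives
$$\det N_i=(1+x_i^TN_{i-1}^{-1}x_i)\det N_{i-1}.$$
Thus the log-determinant never decreases. By Equation (1), each capped index increases it by at least
$$\ln\Big(1+\frac1{4k}\Big)\ge\frac1{4k+1}\ge\frac1{5k}.$$
On the other hand, $\det N_0=\lambda^D$, and the AM–GM inequality gives
$$\det N\le(\operatorname{tr}N/D)^D\le(\lambda+nU/D)^D.$$
Comparing these bounds proves (2).

Finally, the Sherman–Morrison formula updates $N_i^{-1}$ in $O(D^2)$ operations. Once $v_i^TN_{i-1}^{-1}v_i$ is known, $w_i$ is found by repeated halving. ∎

## B Proofs for Section 4

**Proof of Theorem 4.1.** Rescale so that $R=1$ and $\delta\le1$. Put
$$k=\frac{n}{20D\Lambda},\qquad\lambda=\frac{\delta^2n}{8}.$$
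The claimed bound is $k/4$. If $k<1$, return $p_1$, which has depth at least $1$. Otherwise run $\mathrm{Cap}(k,\lambda)$ on $v_i=\bar p_i$, and also maintain $s=\sum_i x_i$. With $W=\sum_i w_i$ we have $s=W\bar c$.

We may take $U=2$. Since $D\ge2$, Theorem 3.1(2) bounds the number of capped indices by
$$5kD\ln(1+8/\delta^2)\le10kD\ln(3/\delta)\le n/2 .$$
In particular $W\ge n/2$. By Theorem 3.1(3), every weight satisfies $w_i^2\ge\delta^2/64$. This gives the stated update time.

Let $H=\{p:\langle a,p\rangle\ge h\}$ contain $c$, where $\|a\|=1$. If $h<-1$, then $H$ contains every input point. So assume $h\ge-1$. Since $h\le\langle a,c\rangle\le1$, the vector $z=(a,-h)$ has $\|z\|^2\le2$. Define
$$y_i=\langle z,x_i\rangle=w_i(\langle a,p_i\rangle-h),\qquad Q=\sum_i y_i^2 .$$
Then $\sum_i y_i=W(\langle a,c\rangle-h)\ge0$.

We claim that in both parts of the theorem,
$$Q\ge\delta^2n/4\ge\lambda\|z\|^2. \tag{2}$$

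In part (1), $H$ contains the ball of radius $\delta$ about $c$. Hence $\sum_i y_i\ge\delta n/2$, and Equation (2) follows from the Cauchy–Schwarz inequality.

In part (2), at least $n/2$ points have weight $1$, and at most $n/4$ points satisfy $|\langle a,p_i\rangle-h|<\delta$. Hence $y_i^2\ge\delta^2$ for at least $n/4$ indices, which again gives Equation (2).

Theorem 3.1(1) and Equation (2) now yield
$$y_i^2\le\frac{Q+\lambda\|z\|^2}{k}\le\frac{2Q}{k}.$$
Apply Fact 1 with $b=\sqrt{2Q/k}$, $m=k/2$ and $t=0$. At least $k/4$ of the $y_i$ are positive, and the corresponding points lie in $H$. ∎

## C Proofs for Section 5

**Proof of Lemma 5.2.** We have $\|v_i\|^2\le U$ and $\ell\ge3$. Since $\beta=160D^4\ell\,4^L/\varepsilon$,
$$\ln\beta\le\ln160+\ln\ell+(4\ln2)\ell\le5\ell .$$
Also $1+nU/(D\lambda)\le\beta^{D+1}$. By Theorem 3.1(2), the number of capped indices is at most
$$5kD(D+1)\ln\beta\le37.5\,kD^2\ell\le\varepsilon n .$$
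In particular, some weight equals $1$.

Now consider the vectors $v_i$ in order of decreasing weight, and select each vector that is linearly independent of those already selected. This ordering is used only in the analysis. Let $u_1,\dots,u_r$ be the selected vectors, with weights $1=\tau_1\ge\dots\ge\tau_r$, and put $\tau_{r+1}=0$. By construction, for $1\le j\le r$,
$$w_i>\tau_{j+1}\quad\Longrightarrow\quad v_i\in\operatorname{span}(u_1,\dots,u_j). \tag{3}$$

Let $\eta=\beta^{-D/2}<1$, and let $q\ge1$ be the number of indices $j$ with $\tau_j>\eta$. Define $\sigma_j=\tau_j$ for $j\le q$ and $\sigma_{q+1}=\eta$. Then $\sigma_{j+1}\ge\max(\tau_{j+1},\eta)$ for every $j\le q$.

Averaging Theorem 3.1(1) over the first $q\le D$ selected vectors gives
$$N\succeq\frac kD\sum_{j\le q}\sigma_j^2u_ju_j^T .$$
The sum on the right has exactly $q$ nonzero eigenvalues. Their product is $\prod_{j\le q}\sigma_j^2$ times the Gram determinant of $u_1,\dots,u_q$. That determinant is a positive integer. Therefore
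$$\prod_{j\le q}\mu_j(N)\ge\Big(\frac kD\Big)^q\prod_{j\le q}\sigma_j^2 .$$
Divide by $\prod_{j\le q}\sigma_{j+1}^2$. The weights telescope, and we obtain
$$\prod_{j\le q}\frac{\mu_j(N)}{\sigma_{j+1}^2}\ge\Big(\frac kD\Big)^q\beta^D\ge\Big(\frac{k\beta}{D}\Big)^q=(4nU)^q .$$
Hence there is an index $j\le q$ such that, with $\sigma=\sigma_{j+1}$,
$$\mu_j(N)\ge4nU\sigma^2. \tag{4}$$

Let $I=\{i:w_i>\sigma\}$ and $M=\sum_{i\in I}x_ix_i^T$. By Equation (3), $M$ has rank at most $j$. The matrix $N-M$ is positive semidefinite. Using $\lambda=n\eta^2\le n\sigma^2$ and $D\le U$, we find
$$\operatorname{tr}(N-M)\le D\lambda+nU\sigma^2\le2nU\sigma^2 .$$
Weyl's inequality and Equation (4) give
$$\mu_j(M)\ge\mu_j(N)-\operatorname{tr}(N-M)\ge2nU\sigma^2\ge\operatorname{tr}(N-M).$$
Thus $M$ has rank exactly $j$, and all its nonzero eigenvalues are at least $\operatorname{tr}(N-M)$. In particular $I$ is nonempty. The least weight in $I$ is a separating threshold. ∎

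We need one more lemma, which removes the regularization from the leverage bound.

**Lemma C.1.** *If $\tau$ is separating, then $k\,x_ix_i^T\preceq2M_\tau$ for every $i\in I_\tau$.*

*Proof.* Let $V$ be the range of $M_\tau$. It contains $x_i$ for every $i\in I_\tau$. Given $z\in\mathbb R^D$, let $z'$ be its orthogonal projection onto $V$. Definition 5.1 gives
$$z'^T(N-M_\tau)z'\le\operatorname{tr}(N-M_\tau)\,\|z'\|^2\le z'^TM_\tau z' .$$
By Theorem 3.1(1),
$$k\langle z,x_i\rangle^2=k\langle z',x_i\rangle^2\le z'^TNz'\le2z'^TM_\tau z'=2z^TM_\tau z .\qquad∎$$

**Proof of Theorem 5.3.** If $n<K$, then $p_1$ has depth at least $1>n/(4K)$. Otherwise, Lemma 5.2 provides a separating threshold $\tau$. The set $I_\tau$ contains every uncapped index, so $|I_\tau|\ge n/2$.

Let $H=\{p:\langle z,\bar p\rangle\ge0\}$ be a closed halfspace containing $c$. For $i\in I_\tau$ put $y_i=\langle z,x_i\rangle$, and let
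$$Q=\sum_{i\in I_\tau}y_i^2=z^TM_\tau z .$$
The definition of $c$ gives $\sum_{i\in I_\tau}y_i\ge0$.

If $Q=0$, then every point indexed by $I_\tau$ lies on the boundary of $H$. So $H$ contains at least $n/2\ge k/4$ points.

If $Q>0$, then Lemma C.1 gives $|y_i|\le b:=\sqrt{2Q/k}$. Fact 1 with $m=k/2$ and $t=0$ shows that $H$ contains at least $k/4=n/(4K)$ points.

It remains to bound the resources. By Theorem 3.1(3), every weight satisfies $w_i^2\ge\beta^{-D-1}$, so only $O(D\ell)$ distinct weights occur. For each of them we store $D^2$ integers of $O(L+\log n)$ bits. This gives the stated summary size.

These matrices determine the current $N_i$ and every $M_\tau$. Their last columns determine $c$, because the last coordinate of each $v_i$ is $1$. An update solves one rational linear system of polynomial bit length.

At query time, a threshold with $I_\tau$ nonempty is separating exactly when
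$$M_\tau^2-\operatorname{tr}(N-M_\tau)\,M_\tau\succeq0 .$$
This can be tested in polynomial time by exact Gaussian elimination, and there are $O(D\ell)$ thresholds to test. ∎

## D Proofs for Section 6

**Proof of Theorem 6.1.** If $i$ is uncapped, then $i\in I_\tau$ and $x_i=\bar p_i$. Lemma C.1 then gives $p_i\in E$. By Lemma 5.2, at most $\varepsilon n$ input points lie outside $E$. Any point outside the closed convex set $E$ lies in a closed halfspace disjoint from $E$, and so has depth at most $\varepsilon n$. This proves (1).

For (2), let $q\in E$, and let $H=\{p:\langle z,\bar p\rangle\ge0\}$ contain $(1-\gamma)c+\gamma q$. Define $y_i$ and $Q$ as in the proof of Theorem 5.3. If $Q=0$, then $H$ contains at least $n/2$ input points, as before.

Otherwise put $b=\sqrt{2Q/k}$. Lemma C.1 gives $|y_i|\le b$, and the definition of $E$ gives $|\langle z,\bar q\rangle|\le b$. Since
$$(1-\gamma)\langle z,\bar c\rangle+\gamma\langle z,\bar q\rangle\ge0$$
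and $\gamma\le1/2$, we have $\langle z,\bar c\rangle\ge-2\gamma b$. The total weight $W=\sum_{i\in I_\tau}w_i$ is at most $n$, so
$$\sum_{i\in I_\tau}y_i=W\langle z,\bar c\rangle\ge-2\gamma nb=-\frac k4\,b .$$
Apply Fact 1 with $m=k/2$ and $t=k/4$. It shows that $H$ contains at least $k/8=\gamma n$ input points. ∎
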